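# Large Deviations and Global Optimization of Tame Topological Losses

Claude

*Autonomous unpublished manuscript*

## Abstract

Losses built from one- or multiparameter persistent homology are neither convex nor smooth, but they are tame: locally Lipschitz and definable in an o-minimal structure. Tameness is known to make the stochastic subgradient method converge to critical points. We prove that, with Gaussian noise of fixed variance and steps $\alpha/\log k$, the same method converges to *global* minimizers of every confining tame loss once $\alpha$ exceeds a sharp threshold. The threshold is read off the barcode of the loss itself. For constant steps, we determine the stationary law and the global convergence time on the exponential scale. No smoothness, regularity or genericity is assumed. The main tool is a full sample-path large deviation principle, valid for arbitrary tame discontinuities of the gradient.

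## 1 Introduction

**Context.** Persistent homology turns a filtration into a descriptor, and losses on descriptors are routinely minimized by gradient methods. Carrière et al. (2021) justified this practice for barcodes, and Scoccola et al. (2024) did so for a large class of multiparameter descriptors. Both works show that the loss is *tame*, meaning locally Lipschitz and definable in an o-minimal structure, and then apply a theorem of Davis et al. (2020). The resulting guarantee is that limit points are critical.

Criticality says little about the topology that is attained. The distance to a target descriptor can be critical far from its minimum, for instance at a tie between filtration values, or on a region where the relevant homology vanishes. One would like to know whether the method reaches a global minimizer, and how long this takes.

For smooth losses the answer is classical (Kushner, 1987), because the method has the same large deviations as a reversible diffusion. That comparison breaks down at kinks. If the loss is $|x|$ and the step is $a$, then $x_k/a$ is a Markov chain that does not depend on $a$. Its stationary density is smooth, whereas the Gibbs density is not. So each step near a kink carries a discretization error of order one. Over $1/a$ steps, such errors have the same exponential order as the probabilities to be computed. Moreover, the kinks of a tame function can meet in every codimension and be tangent to any order.

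**Theoretical contributions.** We study the iteration

$$x_{k+1}=x_k-a_k\big(g(x_k)+e_k+\sigma\gamma_k\big),\qquad x_0\in\mathbb R^d. \tag{1}$$

Here $g$ is a Borel selection of the Clarke subdifferential $\partial f$, the $\gamma_k$ are standard Gaussian vectors, $\sigma>0$ is fixed, and the $e_k$ are optional errors. We call $f$ *confining* if, for some $c,C>0$ and all $v\in\partial f(x)$,

$$|v|\le C(1+|x|),\qquad \langle x,v\rangle\ge c|x|^2-C.$$

A Lipschitz loss with weight decay is confining.

A *bottom* of $f$ is a connected component of a sublevel set on which $f$ is constant. Its *depth* is the least height one must climb to get from it to a lower value. Global minima have infinite depth. Let $D^*$ be the largest finite depth, or $0$ if there is none. Equivalently, $D^*$ is the length of the longest bar born above $\min f$ in the degree-zero sublevel barcode of $f$.

**Theorem 1.1.** *Let $f$ be tame and confining, and let the errors vanish in the sense of Section 2. Assume $a_k\log k\to\alpha\in(0,\infty)$, and put $\delta=\sigma^2\alpha/2$.*

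*(a) The distance from $x_k$ to the union of the bottoms of depth at least $\delta$ tends to $0$ in probability.*

*(b) If a bottom $Z$ has depth greater than $\delta$, then, with positive probability, $f(x_k)\ge f(Z)$ for all large $k$.*

*In particular, $f(x_k)\to\min f$ in probability if $\delta>D^*$, and this fails if $\delta<D^*$.*

In other words, the method discards the minima of the loss whose persistence is below $\delta$.

**Theorem 1.2.** *Let $f$ be tame and confining, $a_k=a$ and $e_k=0$.*

*(a) For small $a$, the chain has a unique stationary law $\pi_a$. As $a\to0$, these laws satisfy the large deviation principle with rate function $2(f-\min f)/\sigma^2$.*

*(b) Let $K$ be a compact set containing all bottoms, let $\eta>0$ be small enough, and let $\tau$ be the first $k$ with $f(x_k)\le\min f+\eta$. Then*
$$\lim_{a\to0}\,a\log\sup_{x_0\in K}\mathbb E[1+\tau]=2D^*/\sigma^2.$$

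Both results come from the next theorem. Let $X^a$ be the piecewise linear path with $X^a(ka)=x_k$. Write $\operatorname{slope}f(x)=\limsup_{y\to x}(f(x)-f(y))_+/|x-y|$.

**Theorem 1.3.** *Let $f$ be tame and confining, $a_k=a$ and $e_k=0$. There is a lower semicontinuous function $U$ with*
$$\operatorname{dist}(0,\partial f(x))^2\le2\sigma^2U(x)\le(\operatorname{slope}f(x))^2$$
*and the following property. If $x_0\to x$ as $a\to0$, then $X^a$ satisfies the large deviation principle in $C([0,T],\mathbb R^d)$ with good rate function*
$$I_T(\varphi)=\int_0^T\Big(\frac{|\dot\varphi|^2}{2\sigma^2}+U(\varphi)\Big)dt+\frac{f(\varphi(T))-f(\varphi(0))}{\sigma^2}$$
*for $\varphi\in H^1$ with $\varphi(0)=x$, and $+\infty$ otherwise.*

For Clarke regular $f$, the two bounds on $U$ coincide. In general, $U$ is given by a spectral problem (Definition 3.5). All the effects of the kinks are collected in $U$, and $\int U(\varphi)\,dt$ is unchanged by time reversal. This is why the Gibbs exponent survives.

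**Practical contributions.** Section 3.4 applies these theorems to the pipelines of Scoccola et al. (2024), including losses based on signed barcodes and on multiparameter landscapes. Only the noise and the step schedule have to be chosen; the gradient computation stays the same.

**Related work.** Carrière et al. (2026) survey topological optimization. For tame functions, Chzhen & Schechtman (2026) give rates of convergence to stationarity, and Bianchi et al. (2022) show that constant-step stationary laws concentrate on critical points. Convergence to local minimizers holds for generic linear perturbations under weak convexity or Clarke regularity (Bianchi et al., 2021; Davis et al., 2021). Li (2026) and Li & Hu (2026) study what happens without regularity. These results do not address global minimizers.

The role of depth in annealing is due to Hajek (1988) for finite chains and to Holley et al. (1989) for diffusions. Le Peutrec et al. (2024) relate the small eigenvalues of Witten Laplacians to barcodes, also for subanalytic Lipschitz potentials. These settings are reversible. For the discrete algorithm with a smooth loss, see Kushner (1987) and Azizian et al. (2024; 2025). Gelfand & Mitter (1991) treat smooth losses with amplified noise.

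Large deviations with discontinuous statistics are a long-standing difficulty. Dupuis et al. (1991) give a general upper bound, which need not be sharp. Full principles are known for a single interface (Dupuis & Ellis, 1992; Boué et al., 2000) and for polyhedral queueing models (Dupuis & Ellis, 1995). We know of none covering the gradients of all semialgebraic Lipschitz functions.

Our proofs borrow three ideas: the ground state transform, the study of an operator through its limits at infinity (as in Last & Simon, 2006), and the induced chain of Freidlin & Wentzell (2012). The new ingredient is the way o-minimality controls those limits (Proposition 3.4).

## 2 Background

**Basic notation.** Constants $c,C>0$ may change from line to line. We write $B$ for the closed unit ball. A point $x$ is *critical* if $0\in\partial f(x)$.

**O-minimal structures.** We fix an o-minimal expansion of the real field and use the following facts; see van den Dries (1998) for the first two.

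- **(O1)** Definable choice holds. A definable function of one variable is piecewise $C^1$ and monotone, with a number of pieces that is bounded in definable families. In particular, it has one-sided limits in $[-\infty,\infty]$. A definable set has finitely many components, each connected by definable paths of finite length.
- **(O2)** Let $h:(0,1)^2\to\mathbb R$ be definable. For all but finitely many $s$, the function $h$ is $C^1$ near $(s,0)$ and has a limit in $[-\infty,\infty]$ at $(s,0)$. This follows from cell decomposition, since the frontier of a definable surface has dimension at most one.
- **(O3)** A pointwise limit of members of a definable family of functions is definable. Indeed, by Marker & Steinhorn (1994), given a sequence of fibers of a definable set and an ultrafilter on $\mathbb N$, the points lying in almost all of these fibers form a definable set. One applies this to subgraphs.
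- **(O4)** A tame function has finitely many critical values (Bolte et al., 2007).

**Bottoms.** A confining function has compact sublevel sets. If it is also tame, then by (O1) and (O4) it has finitely many bottoms $Z_1,\dots,Z_\ell$. They are disjoint and compact, and they consist of local minimizers. Each component of a sublevel set attains its minimum on a bottom.

Put $f_i=f(Z_i)$. For $i\ne j$, let $H_{ij}>\max(f_i,f_j)$ be the least $h$ such that $Z_i$ and $Z_j$ lie in one component of $\{f\le h\}$. The depth of $Z_i$ is
$$D_i=\min\{H_{ij}-f_i: f_j<f_i\}.$$

**Noise and errors.** Let $\mathcal F_k$ be the history before step $k$. We assume that $\gamma_k$ is independent of $(\mathcal F_k,e_k)$. The errors *vanish* if they are square integrable and, for every $t>0$,
$$\operatorname{ess\,sup}\mathbb E\big[e^{t|e_k|^2}\mid\mathcal F_k\big]\to1 .$$
This covers $e_k=0$. It also covers mini-batches whose size tends to infinity, however slowly, when the sample gradients differ by bounded amounts.

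For $k\ge1$, the iterate $x_k$ has a positive density. So, after the first step, $g$ may be replaced by any map equal to $\nabla f$ almost everywhere, such as the output of backpropagation (Bolte & Pauwels, 2021).

**Large deviations.** Laws $\mu_a$ satisfy the *large deviation principle* with rate function $I$ if, for all Borel sets $A$,
$$-\inf_{\operatorname{int}A}I\le\liminf_{a\to0}a\log\mu_a(A)\le\limsup_{a\to0}a\log\mu_a(A)\le-\inf_{\operatorname{cl}A}I .$$
The rate function is *good* if its sublevel sets are compact. Exponential tightness and matching bounds on small balls imply the principle with a good rate function (Dembo & Zeitouni, 1998, Theorem 4.1.11 and Lemma 1.2.18).

## 3 Theoretical contributions

Multiplying $f$ and $e_k$ by $\sqrt2/\sigma$, and $a_k$ by $\sigma/\sqrt2$, we assume from now on that $\sigma^2=2$. Proofs are in the appendices.

### 3.1 The loss at the scale of one step

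In this subsection $f$ is definable and globally $M$-Lipschitz. Composing with the projection onto a large ball reduces any local question to this case.

Consider the $M$-Lipschitz functions $F$ with $F(0)=0$, normed by $\|F\|=\sup_u|F(u)|/(1+|u|^2)$. They form a compact space, in which convergence means locally uniform convergence. Translations act continuously on it by $F^z(u)=F(z+u)-F(z)$.

**Definition 3.1.** Let $f_{y,a}(u)=(f(y+au)-f(y))/a$, and let $\Omega$ be the closure of the set of these functions. For $A\subseteq\mathbb R^d$ compact, the set $\Omega_A$ of *blow-ups along $A$* consists of the limits of $f_{y_n,a_n}$ with $a_n\to0$ and $\operatorname{dist}(y_n,A)\to0$.

Since $(f_{y,a})^z=f_{y+az,a}$, the set $\Omega_A=\bigcup_{x\in A}\Omega_{\{x\}}$ is translation invariant. It is also compact. By (O3), every $F\in\Omega$ is definable.

For $F\in\Omega$, define the kernel
$$q_F(z,z')=(4\pi)^{-d/2}\exp\Big(-\frac{|z'-z+\nabla F(z)|^2}{4}+\frac{F(z')-F(z)}2\Big).$$
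On the null set where $\nabla F$ is undefined, any value of norm at most $M$ may be used. The $n$-fold composite $q_F^n$ is the $n$-step transition density of (1) for the loss $F$ and step $1$, multiplied by $e^{(F(z')-F(z))/2}$. Uniformly in $F$,
$$c\,e^{-|z'-z|^2/3}\le q_F(z,z')\le\bar q(z'-z):=Ce^{-|z'-z|^2/5}. \tag{2}$$

For $w,p\in\mathbb R^d$ and $n\ge1$, put
$$m_n(F,w)=\int_B\int_{B+w}q_F^n(z,z')\,dz'dz,\qquad s_n(F,p)=\iint\bar q(z)\,q_F^{n-1}(z,z')\,e^{\langle p,z'\rangle}dz'dz,$$
where $q_F^0$ is the identity kernel. Linking two paths by one extra step gives a constant $c_0>0$ such that
$$m_{n+n'+1}(F,w+w')\ge c_0\,m_n(F,w)\,m_{n'}(F^w,w'). \tag{3}$$
Bounding the first step by $\bar q$ gives
$$\int q_F^n(z,z')\,e^{\langle p,z'-z\rangle}dz'\le s_n(F^z,p). \tag{4}$$

**Lemma 3.2.** *The functions $m_n$ and $s_n$ are continuous on $\Omega\times\mathbb R^d$.*

Let $K\subseteq\Omega$ be compact and invariant. By (3), (4) and Fekete's lemma, we can define
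$$\lambda(F)=\lim_n\frac{-\log m_n(F,0)}n=\inf_n\frac{-\log(c_0m_n(F,0))}{n+1},$$
$$\Lambda_p(K)=\lim_n\frac1n\log\max_Ks_n(\cdot,p)=\inf_n\frac1n\log\max_Ks_n(\cdot,p),$$
with $\Lambda_p(\emptyset)=-\infty$. The number $\lambda(F)\in[0,C]$ is the decay rate of the probability of returning to $B$. It is upper semicontinuous in $F$.

Let $P(F)=\{v:F^{tv}=F\text{ for all }t\in\mathbb R\}$. This is a linear subspace, and $F$ is the sum of a linear function $\langle b,\cdot\rangle$ on $P(F)$ and a function on $P(F)^\perp$. So $q_F$ factors. Its factor on $P(F)$ is $e^{-|b|^2/4}$ times the *centered* Gaussian kernel of variance $2$. In particular, for $w\in P(F)$,
$$q_F^n(z,z'+w)=q_F^n(z,z')\exp\Big(-\frac{|w|^2+2\langle w,z'-z\rangle}{4n}\Big). \tag{5}$$

The next lemma says that a blow-up cannot reappear at infinity. It excludes periodic patterns, which could act as a ratchet.

**Lemma 3.3.** *No $F\in\Omega$ is a limit of translates $F^{z_n}$ with $z_n\in P(F)^\perp$ and $|z_n|\to\infty$.*

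**Proposition 3.4.** *Let $K\subseteq\Omega$ be nonempty, compact and invariant. For every $p$ there is $F\in K$ with $\Lambda_p(K)\le|p|^2-\lambda(F)$. Moreover, $\Lambda_0(K)=-\min_K\lambda$.*

### 3.2 The rate function

**Definition 3.5.** Set $U(x)=\min\{\lambda(F):F\in\Omega_{\{x\}}\}$.

This depends only on the germ of $f$ at $x$. It is therefore defined, and locally bounded, for every tame $f$.

**Proposition 3.6.** *Let $f$ be definable and Lipschitz, $a_k=a$ and $e_k=0$. Then $U$ is lower semicontinuous. If $\varphi$ is continuous and $x_0\to\varphi(0)$, then the upper and the lower limit, as $a\to0$, of*
$$a\log\mathbb P\big(\sup\nolimits_{[0,T]}|X^a-\varphi|<\eta\big)$$
*both tend to $-I_T(\varphi)$ as $\eta\to0$.*

Call a family of runs of (1), indexed by $a\to0$, *nearly homogeneous* if $\sup_k|a_k/a-1|\to0$ and $\sup_k\operatorname{ess\,sup}\mathbb E[e^{t|e_k|^2}\mid\mathcal F_k]\to1$ for every $t>0$.

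**Proposition 3.7.** *Theorem 1.3 holds for all nearly homogeneous families, along any sequence $a\to0$.*

### 3.3 Exponentially long times

Now let $f$ be tame and confining. Let $V(x,y)$ be the infimum of $I_T$ over all $T$ and all paths from $x$ to $y$. Reversing a path shows that
$$V(x,y)-V(y,x)=f(y)-f(x). \tag{6}$$

**Lemma 3.8.** *The function $V$ is continuous and vanishes on each $Z_i\times Z_i$. The closed sets $B_i=\{x:V(x,Z_i)=0\}$ cover $\mathbb R^d$.*

We say that a run *reaches level $h$* if $f(X^a(t))\ge h$ for some $t$.

**Proposition 3.9.** *Let $\varepsilon>0$. There are arbitrarily small connected open neighborhoods $O_i\subseteq\{f<f_i+\varepsilon\}$ of the bottoms with the following properties. Fix $\delta\ge0$, $h\in\mathbb R$ and a nearly homogeneous family, and let $a$ be small.*

*(a) From any $x$, the expected number of steps needed to enter $\bigcup_{D_i>\delta}O_i$ is at most $(1+|x|^2)e^{(\delta+\varepsilon)/a}$.*

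*(b) From any point of $O_i$, and for every $N\ge1$, the probability of reaching level $h$ within $N$ steps is at most $Ne^{-(h-f_i-\varepsilon)/a}$.*

*Both bounds also hold conditionally on the past at a stopping time.*

### 3.4 Applications

Consider a pipeline $\mathcal L=E\circ\mathsf d\circ\Phi$. Here $\Phi$ parametrizes $n$-filtrations of a finite simplicial complex, $\mathsf d$ is a descriptor, and $E$ is a loss. Scoccola et al. (2024) prove that $\mathsf d$ is semilinear whenever it is semilinearly determined on grids, and that the sorted Hilbert decomposition and the evaluated landscape satisfy this condition. They also prove that the Hilbert decomposition signed measure $\mu^{\mathsf{Hil}}$ is Lipschitz in the filtration, for the optimal transport distance $\mathsf{OT}$.

**Example 3.10.** Let $x$ be a point cloud, and let $\Phi(x)$ be its function-Rips bifiltration for a Gaussian kernel density estimator. This map is Lipschitz, and it is definable in the real exponential field, which is o-minimal (Wilkie, 1996). For a target $\nu$ of the appropriate total mass and $\kappa>0$, the loss
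$$f(x)=\pm\,\mathsf{OT}\big(\mu^{\mathsf{Hil}}_{H_i(\Phi(x))},\nu\big)+\kappa|x|^2$$
is tame and confining. By Theorem 1.1, the method minimizes it globally when $\alpha>2D^*/\sigma^2$.

**Example 3.11.** Let $\mathcal L$ be any locally Lipschitz definable pipeline, for instance one in which $\Phi$ is a neural network. Let $\Pi$ be the projection onto a closed ball of parameters. Then $f(x)=\mathcal L(\Pi x)+|x-\Pi x|^2$ is tame and confining. Its global minimizers are exactly the minimizers of $\mathcal L$ on that ball.

## 4 Conclusions

Tameness suffices for a global theory of the stochastic subgradient method with Gaussian noise. The method obeys a large deviation principle, its stationary law has the Gibbs exponent, and the barcode of the loss determines which minima it retains.

**Limitations and future work.** We do not decide the borderline case $\delta=D^*$. By Theorem 1.2(b), global convergence is exponentially slow when $D^*>0$, so it would be useful to bound $D^*$ for specific topological losses. Finally, we need the dominant noise to be isotropic and Gaussian. Mini-batches of fixed size break the symmetry (6), even for smooth losses, and we leave their large deviations on tame losses open.

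## A Proofs of Section 3.1

*Proof of Lemma 3.2.* Extend the partial derivatives of $f$ by zero where they do not exist. They are bounded and definable, so by (O1) their total variation on lines is uniformly bounded. This bound is unchanged by rescaling. By the Kolmogorov–Riesz theorem, the gradients $\nabla f_{y,a}$ lie in a compact subset of $L^1_{\rm loc}$.

Limits in $L^1_{\rm loc}$ are identified in the sense of distributions. Hence this compact set contains $\nabla F$ for every $F\in\Omega$, and $F_j\to F$ in $\Omega$ implies $\nabla F_j\to\nabla F$ in $L^1_{\rm loc}$. The lemma follows from (2) and dominated convergence along almost everywhere convergent subsequences. ∎

*Proof of Lemma 3.3.* Suppose otherwise. The definable function
$$t\mapsto\min\{\|F^z-F\|:z\in P(F)^\perp,\ |z|=t\}$$
has lower limit $0$ at infinity, so it tends to $0$. Choose minimizers $z(t)$ definably. By (O1), $z'(t)$ has a limit. This limit equals that of $z(t)/t$, which is a unit vector $v\in P(F)^\perp$.

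For every $s$ we get $z(t+s)-z(t)\to sv$. Therefore
$$F^{sv}=\lim_{t\to\infty}\big(F^{z(t)}\big)^{z(t+s)-z(t)}=\lim_{t\to\infty}F^{z(t+s)}=F.$$
So $v\in P(F)$, a contradiction. ∎

*Proof of Proposition 3.4.* Since $\Lambda_p$ is an infimum over $n$, Lemma 3.2 gives
$$\Lambda_p\Big(\bigcap_iK_i\Big)=\inf_i\Lambda_p(K_i) \tag{7}$$
for every chain of nonempty compact invariant sets.

*Step 1: reduction to one orbit.* By (7) and Zorn's lemma, we may replace $K$ by a subset that is minimal among compact invariant subsets with the same value of $\Lambda_p$. As $\Lambda_p(K_1\cup K_2)=\max_i\Lambda_p(K_i)$, the set $K$ is not a union of two proper closed invariant subsets. So every nonempty open invariant subset of $K$ is dense. Applying Baire's theorem to the saturations of a countable base, we find $F\in K$ with dense orbit.

Write $P=P(F)$. Let $K'$ be the set of limits of $F^z$ as $z\to\infty$ in $P^\perp$. It is compact and invariant, and $F\notin K'$ by Lemma 3.3. Hence $\Lambda_p(K')<\Lambda_p(K)$. If the claimed inequality fails for $F$, we can choose $\mu$ with
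$$\max\big(\Lambda_p(K'),\ |p|^2-\lambda(F)\big)<\mu<\Lambda_p(K).$$
Choose $n_0$ with $s_{n_0}(\cdot,p)<e^{\mu n_0}$ on $K'$. By continuity, there is $R$ such that
$$s_{n_0}(F^z,p)\le e^{\mu n_0}\quad\text{outside the slab }\Sigma=\{z:\operatorname{dist}(z,P)\le R\}. \tag{8}$$

*Step 2: paths from the slab to itself.* Let $z\in P^\perp\cap\Sigma$. A centered Gaussian $G$ of variance $2n$ on $P$ satisfies $\mathbb Ee^{\langle p,G\rangle}\le e^{n|p|^2}$. It gives mass at least $cn^{-d/2}$ to the unit ball. So the factorization of $q_F$ yields
$$\int_\Sigma q_F^n(z,z')e^{\langle p,z'-z\rangle}dz'\le Cn^{d/2}e^{n|p|^2}\int_{|z'|\le R+1}q_F^n(z,z')\,dz'.$$

By (2), $q_F^2(u,u')\ge ce^{-|u'-u|^2/6}$. Thus $q_F(z,\cdot)\le Cq_F^2(u,\cdot)$ for all $u\in B$. Also $q_F(z',\cdot)\ge c$ on $B$ when $|z'|\le R+1$. The last integral is therefore at most $Cm_{n+2}(F,0)$. By the choice of $\mu$ and invariance along $P$,
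$$\int_\Sigma q_F^n(z,z')e^{\langle p,z'-z\rangle}dz'\le Ce^{\mu n}\qquad(z\in\Sigma,\ n\ge0). \tag{9}$$

*Step 3: all paths.* Observe a path of $jn_0$ steps at multiples of $n_0$. Split it at its first and last observed visits to $\Sigma$, if there are any. Use (9) between these visits, and a constant bound for the block that follows the last one. Every other block starts outside $\Sigma$, and is bounded by (4) and (8). For every $z$, this gives
$$\int q_F^{jn_0}(z,z')e^{\langle p,z'-z\rangle}dz'\le C(j+1)^2e^{\mu jn_0}.$$
Up to a constant, the same bound then holds for $s_{jn_0+1}(\cdot,p)$ on the orbit of $F$. By density it holds on $K$. So $\Lambda_p(K)\le\mu$, a contradiction.

Finally, $m_n(G,0)\le Cs_{n+1}(G,0)$ gives $\Lambda_0(K)\ge-\lambda(G)$ for every $G$ in the original set $K$. Together with the case $p=0$, this proves the last assertion. ∎

## B Proofs of Section 3.2

### B.1 Proposition 3.6: upper bound

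By Proposition 3.4, for $A$ compact,
$$\Lambda_p(\Omega_A)\le|p|^2-\min_AU,\qquad\text{with equality for }p=0. \tag{10}$$
Applying (7) to balls shrinking to a point shows that $U$ is lower semicontinuous.

Fix a partition $0=t_0<\dots<t_r=T$, with increments $\Delta t_i$ and $\Delta\varphi_i$. Let $p_i=\Delta\varphi_i/(2\Delta t_i)$, and let $A_i$ be the closed $2\eta$-neighborhood of $\varphi([t_{i-1},t_i])$. Take $\mu_i>|p_i|^2-\min_{A_i}U$. By (10) and compactness, there is $n$ such that $s_n(f_{y,a},p_i)\le e^{n\mu_i}$ for all $i$, all $y\in A_i$ and all small $a$.

The density of the path $(x_k/a)_{k\le N}$ is the product of the kernels $q_{f_{0,a}}$ along it, multiplied by $e^{-(f(x_N)-f(x_0))/2a}$. On the $i$th time interval, insert the tilt $p_i$ and apply (4) in blocks of $n$ steps. Incomplete blocks contribute a constant factor. The upper limit in the proposition is thus at most
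$$-\frac{f(\varphi(T))-f(\varphi(0))}2+\sum_i\big(\mu_i\Delta t_i-\langle p_i,\Delta\varphi_i\rangle\big)+C\eta\Big(1+\sum_i|p_i|\Big).$$

Let each $\mu_i$ decrease to its bound, and then let $\eta\to0$. The sum becomes
$$-\sum_i\Big(\frac{|\Delta\varphi_i|^2}{4\Delta t_i}+\Delta t_i\min_{[t_{i-1},t_i]}U\circ\varphi\Big).$$
Along dyadic partitions, the first terms add up to $\int|\dot\varphi|^2/4$ in the limit, or to $+\infty$ if $\varphi\notin H^1$. By lower semicontinuity, the second terms converge to $\int U(\varphi)$. ∎

### B.2 Proposition 3.6: lower bound

Define
$$\mathsf c(y,y',t)=\inf\ \limsup_{a\to0}\Big[-a\log m_{n_a}\Big(f_{y_a,a},\frac{y'_a-y_a}a\Big)\Big],$$
where the infimum is over all families with $y_a\to y$, $y_a'\to y'$ and $an_a\to t$. By (2),
$$\mathsf c(y,y',t)\le C\big(t+|y'-y|^2/t\big). \tag{11}$$
The same Gaussian bound bridges a gap of size $o(1)$ in time $o(1)$ and at cost $o(1)$. So (3) gives
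$$\mathsf c(y,y'',t+t')\le\mathsf c(y,y',t)+\mathsf c(y',y'',t').$$

**Lemma B.1.** *Let $\psi\in H^1([0,T])$ and $0\le\rho\in L^1$. Suppose that $\liminf_{h\downarrow0}\mathsf c(\psi(t),\psi(t+h),h)/h\le\rho(t)$ for almost every $t$. Then $\mathsf c(\psi(0),\psi(T),T)\le\int\rho$.*

*Proof.* Apply Vitali's covering theorem at the Lebesgue points of $\rho$. We get finitely many disjoint intervals, covering all but measure $\varepsilon$, on each of which the cost is at most $\int(\rho+\varepsilon)$. On the remaining intervals, (11) bounds the cost by $C\int(1+|\dot\psi|^2)$. Add these bounds and let $\varepsilon\to0$. ∎

Fix a countable base of open balls $\mathcal G$ of $\Omega$. Call $(\mathcal G,u)$ *admissible* if $u\in\mathbb Q$ and $\lambda\le u$ on the closure of $\mathcal G$. By (O3), the set
$$E(\mathcal G)=\Big\{x:\ \lim_{a\to0}\ \inf\{|y-x|:f_{y,a}\in\mathcal G\}=0\Big\}$$
is definable. If $\Omega_{\{x\}}$ meets $\mathcal G$, then the lower limit in this formula is $0$, so $x\in E(\mathcal G)$ by (O1). Since $\lambda$ is upper semicontinuous, it follows that
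$$\inf\{u:(\mathcal G,u)\text{ admissible},\ x\in E(\mathcal G)\}\le U(x). \tag{12}$$

**Lemma B.2.** *Let $(\mathcal G,u)$ be admissible, and let $\psi:[0,T]\to E(\mathcal G)$ be definable and Lipschitz. Then $\mathsf c(\psi(0),\psi(T),T)\le\int(|\dot\psi|^2/4+u)$.*

*Proof.* For small $a$, choose $y(s,a)$ definably so that $f_{y(s,a),a}\in\mathcal G$ and $y(s,a)\to\psi(s)$ as $a\to0$. Apply (O2) to the coordinates of $y$ and $\partial_sy$, and to $f_{y(s,a),a}(z)$ for each $z\in\mathbb Q^d$. For all but countably many $s_0$, as $(s,a)\to(s_0,0)$ we obtain
$$y(s,a)\to\psi(s_0),\qquad\partial_sy(s,a)\to v:=\dot\psi(s_0),\qquad f_{y(s,a),a}\to G\in\operatorname{cl}\mathcal G .$$
The second limit is identified by the mean value theorem.

For every $t$, we have $(y(s_0+ta,a)-y(s_0,a))/a\to tv$. Hence $G^{tv}=G$, that is, $v\in P(G)$. By (5) and $\lambda(G)\le u$, for each $\varepsilon>0$ there is $n$ with
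$$c_0\,m_n(G,(n+1)v)>\exp\big(-(n+1)(|v|^2/4+u+\varepsilon)\big).$$

By Lemma 3.2, this inequality persists for $(s,a)$ near $(s_0,0)$ when we replace $G$ by $f_{y(s,a),a}$ and $(n+1)v$ by $(y(s+(n+1)a,a)-y(s,a))/a$. Concatenating these blocks with (3) gives, for small $h$,
$$\mathsf c(\psi(s_0),\psi(s_0+h),h)\le h(|v|^2/4+u+\varepsilon).$$
Lemma B.1 concludes. ∎

Now let $\varphi\in H^1$. For almost every $t$, the derivative $v=\dot\varphi(t)$ exists, and $t$ is not isolated from the right in any set $\varphi^{-1}(E(\mathcal G))$ that contains it. Fix such a $t$ and an admissible pair with $\varphi(t)\in E(\mathcal G)$.

The definable function $s\mapsto\operatorname{dist}(\varphi(t)+sv,E(\mathcal G))/s$ has lower limit $0$ as $s\downarrow0$, so it tends to $0$. Hence there is a definable curve $\psi(s)=\varphi(t)+sv+o(s)$ in $E(\mathcal G)$. By (O1), $\dot\psi(s)\to v$. Follow $\psi$ for time $(1-\varepsilon)h$, using Lemma B.2, and then join $\varphi(t+h)$ in time $\varepsilon h$, using (11). This gives
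$$\limsup_{h\downarrow0}\frac{\mathsf c(\varphi(t),\varphi(t+h),h)}h\le\frac{|v|^2}4+u+C\varepsilon(1+|v|^2).$$
By (12) and Lemma B.1, for all $s<t$,
$$\mathsf c(\varphi(s),\varphi(t),t-s)\le\int_s^t\big(|\dot\varphi|^2/4+U(\varphi)\big).$$

Take a partition $(t_i)$ of mesh $h$. Concatenate the corresponding families of paths, bridge from $x_0$, and restore the factor $e^{-(f(x_N)-f(x_0))/2a}$. We find indices $k_i$ with $ak_i\to t_i$ such that, for small $a$,
$$\mathbb P\big(|x_{k_i}-\varphi(t_i)|<\eta/3\text{ for all }i\big)\ge e^{-(I_T(\varphi)+\varepsilon)/a}.$$

The drift is bounded. So, for small $h$ and then small $a$, the probability that $X^a$ oscillates by more than $\eta/3$ on some interval of length $2h$ in $[0,T+1]$ is at most $e^{-c\eta^2/(ha)}$. Choose $h$ so that $c\eta^2/h>I_T(\varphi)+2\varepsilon$ and $\varphi$ oscillates by less than $\eta/3$ on such intervals. Subtracting the two probabilities proves the lower bound. ∎

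### B.3 Proof of Theorem 1.3 and Proposition 3.7

*Small balls.* A tube around a path involves $f$ only on a ball, so we may assume that $f$ is Lipschitz. Define a measure $\mathbb Q$ by changing the conditional law of $\gamma_k$, given $(\mathcal F_k,e_k)$, so that $x_{k+1}$ is Gaussian with mean $x_k-ag(x_k)$ and covariance $2a^2\,\mathrm{Id}$. Proposition 3.6 applies under $\mathbb Q$.

For each real $t$, the $t$th moment of the one-step likelihood ratio, given $(\mathcal F_k,e_k)$, is at most $(1+o(1))e^{C_t|e_k|^2}$. So, over $O(1/a)$ steps, each positive or negative moment of the likelihood ratio is at most $e^{o(1/a)}$. For every $t>1$, Hölder's inequality gives $\mathbb P(A)\le\mathbb Q(A)^{1-1/t}e^{o(1/a)}$, and the same with $\mathbb P$ and $\mathbb Q$ exchanged. Letting $t\to\infty$ transfers the tube estimates to $\mathbb P$.

*Exponential tightness.* The interpolated partial sums of $a_k\gamma_k$ are exponentially tight. Moreover, $\mathbb P(a\sum_{k\le T/a}|e_k|^2>R)\le e^{-(R-o(1))/a}$. By Cauchy–Schwarz, the partial sums of $a_ke_k$ are exponentially tight as well. The linear growth of $g$ and Gronwall's inequality transfer this to $X^a$. The large deviation principle follows.

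*Bounds on $U$.* Let $w$ be the element of least norm in $\partial f(x)$. By the proof of Lemma 3.2, each $F\in\Omega_{\{x\}}$ has $\nabla F\in\partial f(x)$ almost everywhere. Hence $\langle\nabla F,w\rangle\ge|w|^2$. To return to $B$ after $n$ steps, a centered Gaussian of variance $2n$ must exceed $n|w|-2$. So $\lambda(F)\ge|w|^2/4$.

For the other bound, note that a good rate function is nonnegative and attains the value $0$. So some path $\varphi$ from $x$ has zero cost on every subinterval of $[0,T]$. Put $r=|\varphi(t)-x|$ and $s=\operatorname{slope}f(x)$. As $t\to0$,
$$\int_0^tU(\varphi)\le\frac{(s+o(1))\,r}2-\frac{r^2}{4t}\le\frac{(s+o(1))^2\,t}4 .$$
Lower semicontinuity gives $U(x)\le s^2/4$. ∎

## C Proofs of Section 3.3

### C.1 Proof of Lemma 3.8

The function $V$ is nonnegative and satisfies the triangle inequality. Segments traversed at unit speed give $V(x,y)\le C|x-y|$ locally, so $V$ is continuous. By (6), $V(x,y)\ge f(y)-f(x)$.

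The function $U$ vanishes at local minimizers. So a path of finite length through local minimizers at one level has arbitrarily small cost when it is traversed slowly. In particular, $V=0$ on $Z_i\times Z_i$.

Let $R(x)=\{y:V(x,y)=0\}$. It is a compact subset of $\{f\le f(x)\}$, and $R(y)\subseteq R(x)$ for $y\in R(x)$. A path of zero cost from $x$ stays in $R(x)$ and satisfies $\int_0^TU\le(f(x)-\min f)/2$. Such paths exist for every $T$. So $U$ vanishes somewhere on $R(x)$, and $R(x)$ contains a critical point.

Let $y$ minimize $f$ on $R(x)$, and put $b=f(y)$. We claim that every $z\in R(x)$ with $f(z)=b$ is a local minimizer. Otherwise, take $z_n\to z$ with $f(z_n)<b$, and critical points $w_n\in R(z_n)$. By (O4), $\sup_nf(w_n)<b$. A limit point of $(w_n)$ lies in $R(z)\subseteq R(x)$, which contradicts the choice of $y$.

Let $Z$ be the component of $y$ in $\{f\le b\}$. Suppose that $f$ is not constant on $Z$. Follow a definable path in $Z$ from $y$ to its first point $z$ in the closure of $\{f<b\}$. Before $z$, the path consists of local minimizers at level $b$. Hence $z\in R(x)$ and $f(z)=b$, which contradicts the claim. So $Z$ is a bottom $Z_i$, and $x\in B_i$. ∎

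### C.2 Climbing and returning

Fix a nearly homogeneous family. Restarting at a stopping time and conditioning on the past preserves near homogeneity. By a subsequence argument, the bounds of Proposition 3.7 are therefore uniform over the past and over starting points in a compact set. All estimates below hold in this conditional sense, for small $a$. Since $f$ is confining,
$$\mathbb E[|x_{k+1}|^2\mid\mathcal F_k]\le(1-ca)|x_k|^2+Ca. \tag{13}$$

**Lemma C.1.** *Let $r-1$ be the number of critical values of $f$. Fix $b<h$ and $\varepsilon>0$. For all $N\ge1$, a run started in $\{f\le b\}$ reaches level $h$ within $N$ steps with probability at most $N^re^{-(h-b-\varepsilon)/a}$.*

*Proof.* Choose at most $r$ disjoint intervals $[u_j,v_j]\subset(b,h)$, in increasing order, which contain no critical value and have total length greater than $h-b-\varepsilon/2$. Fix a small $\eta>0$.

On the compact set $A_j=f^{-1}[u_j,v_j]$, the function $U$ has a positive minimum. For large $T$, staying in $A_j$ for time $T$ therefore costs more than $v_j-u_j$. By (6), climbing from level at most $u_j+\eta$ to level $v_j$ costs at least $v_j-u_j-\eta$. Apply the large deviation upper bound to the closed set of paths on $[0,T]$ that do one or the other. It shows that a run started in $f^{-1}[u_j,u_j+\eta]$ reaches $v_j$ without first leaving $A_j$ with probability at most $e^{-(v_j-u_j-2\eta)/a}$.

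From $\{f\le h\}$, the probability that $f$ varies by more than $\eta$ along one step is at most $e^{-c/a^2}$. A run that reaches $h$ without such a step performs all the crossings above, in order and on disjoint time intervals. Sum over the at most $N^r$ choices of their starting times, and take $\eta$ small. ∎

**Lemma C.2.** *Let $O$ be an open set containing all bottoms, let $K$ be compact, and let $\varepsilon>0$. The probability of staying in $K\setminus O$ for the next $e^{2\varepsilon/a}$ steps is at most $e^{-1/a^2}$. The expected number of steps needed to enter $O$ from $x$ is at most $(1+|x|^2)e^{2\varepsilon/a}$.*

*Proof.* By Lemma 3.8 and compactness, there is $T$ such that each point of $K$ is joined to a bottom by a path of duration $T$ and cost below $\varepsilon/2$. Here we use that waiting in a bottom is free. So a trial of $O(1/a)$ steps from $K$ enters $O$ with probability at least $e^{-\varepsilon/a}$. Repeating trials proves the first claim.

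For the second, take $K$ to be a large ball. By (13), reaching $K$ from $x$ takes $O(|x|^2/a)$ steps in expectation. A trial followed by a return to $K$ takes $O(1/a)$ steps in expectation. The expected number of trials is at most $e^{\varepsilon/a}$. ∎

### C.3 The sequence of visited bottoms

Fix $\varepsilon>0$ smaller than all the numbers $H_{ij}-f_i$. We write $\Theta$ for any quantity $e^{C\varepsilon/a}$ in which $C$ depends only on $f$.

Choose small, disjoint, connected open neighborhoods $O_i$ of the $Z_i$, on which $f<f_i+\varepsilon$ and $V(\cdot,Z_i)<\varepsilon$. Put $O=\bigcup O_i$, and fix a large $T$. Let $\tau_0$ be the first time in $O$, and let $\tau_{n+1}$ be the first $k\ge\tau_n+T/a$ with $x_k\in O$. Define the *label* $\iota_n$ by $x_{\tau_n}\in O_{\iota_n}$. The part of the run between $\tau_n$ and $\tau_{n+1}$ is a *cycle*.

By Lemma C.2 and (13), a cycle has expected length at most $\Theta$. For each fixed $h$, a cycle starting in $O_i$ satisfies
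$$\mathbb P(\text{it reaches level }h)\le\Theta e^{-(h-f_i)/a}. \tag{14}$$
Indeed, either it reaches $h$ within $2e^{2\varepsilon/a}$ steps, and Lemma C.1 applies, or it stays too long in $\{f\le h\}\setminus O$, and Lemma C.2 applies.

A path from $O_i$ to $O_j$ must reach level $H_{ij}$. Hence, on the event $\iota_n=i$ and for $j\ne i$,
$$\mathbb P(\iota_{n+1}=j\mid\mathcal F_{\tau_n})\le\Theta e^{-(H_{ij}-f_i)/a}. \tag{15}$$

For a nonempty proper set $S$ of labels, put $H(S)=\min_{i\notin S,\,j\in S}H_{ij}$. We claim that there are $i\notin S$ and $j\in S$ such that, on the event $\iota_n=i$,
$$\mathbb P(\iota_{n+1}=j\mid\mathcal F_{\tau_n})\ge\Theta^{-1}e^{-(H(S)-f_i)/a}. \tag{16}$$

Some component of $\{f\le H(S)\}$ meets both of the closed sets $\bigcup_{j\in S}B_j$ and $\bigcup_{i\notin S}B_i$. These sets cover it, so it contains a point $z\in B_i\cap B_j$ with $i\notin S$ and $j\in S$. By (6),
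$$V(Z_i,z)=f(z)-f_i\le H(S)-f_i,\qquad V(z,Z_j)=0.$$
So each point of $\operatorname{cl}O_i$ is joined to $Z_j$ at cost at most $H(S)-f_i+2\varepsilon$. By compactness, and by waiting in $Z_j$, these paths can be given any sufficiently large common duration $T$. The large deviation lower bound proves (16).

The labels need not form a reversible chain, or even a Markov chain. The next lemma uses only (15) and (16).

**Lemma C.3.** *Let $S$ be nonempty, let $\iota_0=i\notin S$, and let $\theta$ be the first $n$ with $\iota_n\in S$. With $H(i,S)=\min_{j\in S}H_{ij}$,*
$$\mathbb E\sum_{n<\theta}e^{f_{\iota_n}/a}\le\Theta e^{H(i,S)/a}. \tag{17}$$
*For any starting label $i$, if $\theta^+$ is the first $n\ge1$ with $\iota_n=i$, then*
$$\mathbb E\sum_{n<\theta^+}e^{f_{\iota_n}/a}\le\Theta e^{f_i/a}. \tag{18}$$

*Proof.* Let $\Theta_0$ be a value of $\Theta$ valid in both (15) and (16), and put $\kappa=2\ell^2\Theta_0^2$. Starting from $S_0=S$, let $i_r\notin S_{r-1}$ be the label given by (16) for $S_{r-1}$. Set $S_r=S_{r-1}\cup\{i_r\}$ and $w_r=H(S_{r-1})$. Define $u=0$ on $S$ and
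$$u(i_r)=\sum_{s=1}^r\kappa^{-s}e^{w_s/a}.$$

From $i_r$, the transition in (16) lowers $u$ by at least $\kappa^{-r}e^{w_r/a}$. Only transitions to $i_t$ with $t>r$ raise $u$, and for these $H_{i_ri_t}\ge w_s$ whenever $r<s\le t$. So the expected increment of $u$ at $i_r$ is at most
$$e^{f_{i_r}/a}\big(-\kappa^{-r}\Theta_0^{-1}+\ell^2\Theta_0\kappa^{-r-1}\big)\le-\frac{e^{f_{i_r}/a}}{2\Theta_0\kappa^{\ell}}.$$
Also $w_s\le H(i_r,S)$ for $s\le r$, so $u(i_r)\le\ell e^{H(i_r,S)/a}$. Optional stopping gives (17).

For (18), condition on $\iota_1=j$, and multiply (15) by the bound (17) for the start $j$ and the set $\{i\}$. ∎

### C.4 Proof of Proposition 3.9

(a) Let $S=\{i:D_i>\delta\}$, which contains the global minima. From $j\notin S$, we can pass repeatedly to a strictly lower bottom, climbing at most $\delta$ each time, until we arrive in $S$. So $H(j,S)\le f_j+\delta$. Applying (17) at the first visit to $j$, we see that $j$ is visited at most $\Theta e^{\delta/a}$ times in expectation before $S$ is reached. Each cycle has conditional expected length at most $\Theta$, and Lemma C.2 bounds $\mathbb E\tau_0$.

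(b) By (14) and (18), the probability of reaching level $h$ between two successive occurrences of the label $i$ is at most $\Theta e^{-(h-f_i)/a}$. At most $N$ such excursions begin within $N$ steps.

Replacing $\varepsilon$ by $\varepsilon/C$ gives both statements. ∎

## D Proofs of Theorems 1.1 and 1.2

### D.1 Proof of Theorem 1.1

In our normalization, $\delta=\alpha$. Choose $\varepsilon>0$ such that $8\varepsilon$ is smaller than every positive difference between two of the $f_i$, and between two of the numbers $0,\delta,D_1,\dots,D_\ell$. Take the sets $O_i$ of Proposition 3.9.

Put $a=\delta/\log n$, so that $n=e^{\delta/a}$. The runs on the windows $[n/2,4n]$, continued with step $a$ and no errors, are nearly homogeneous as $n\to\infty$. The estimate (13), with $a_k$ in place of $a$, gives $\sup_k\mathbb E|x_k|^2<\infty$.

(a) Let $0=\delta_0<\delta_1<\dots<\delta_q$ consist of $0$ and the depths smaller than $\delta$. Put $N_s=\lfloor e^{(\delta_s+2\varepsilon)/a}\rfloor$, which is at most $n/2$ for large $n$. By Proposition 3.9 and Markov's inequality, the following hold for all $s$, with probability tending to $1$:

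- During $[n-N_s,n]$, the run enters a set $O_{i_s}$ with $D_{i_s}>\delta_s$.
- From the first such time until time $n$, it does not reach the level $h_s=f_{i_s}+\delta_s+4\varepsilon$.

On this event, $x_n$ lies in the component $\Gamma_s$ of $\{f\le h_s\}$ that contains $Z_{i_s}$. Since $h_s<f_{i_s}+D_{i_s}$, the minimum of $f$ on $\Gamma_s$ is $f_{i_s}$.

The sets $\Gamma_s$ and $\Gamma_{s+1}$ meet, so they are nested. If $h_s\ge h_{s+1}$, then $\Gamma_{s+1}\subseteq\Gamma_s$, so $f_{i_{s+1}}\ge f_{i_s}$ and $h_{s+1}>h_s$, which is absurd. Therefore $\Gamma_s\subseteq\Gamma_{s+1}$ and $f_{i_s}\ge f_{i_{s+1}}$. If this last inequality were strict, we would have
$$\delta_s<D_{i_s}\le h_{s+1}-f_{i_s}<\delta_{s+1},$$
but no depth lies in that interval.

So $Z_{i_0}$ and $Z_{i_q}$ have the same value and both lie in $\Gamma_q$. They therefore have the same depth, which is at least $\delta$. Finally, $x_n\in\Gamma_0$, and $\Gamma_0$ shrinks to $Z_{i_0}$ as $\varepsilon\to0$.

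(b) Let $Z=Z_i$ and $h=f_i+\delta+4\varepsilon$. Let $\Gamma$ be the component of $\{f\le h\}$ containing $Z_i$. Then $f\ge f_i$ on $\Gamma$. Let $S$ consist of the labels of the bottoms in $\Gamma$ with value $f_i$. Every other bottom in $\Gamma$ has depth less than $\delta-4\varepsilon$. We take the $O_j$ so small that $O_j$ meets $\Gamma$ only when $Z_j\subseteq\Gamma$.

Suppose that the run enters $\bigcup_{j\in S}O_j$ during $[n,2n]$. By Proposition 3.9(b), it then stays in $\Gamma$ until time $4n$, except with probability $O(n^{-3\varepsilon/\delta})$. Apply Proposition 3.9(a) at time $2n$, with $\delta-4\varepsilon$ in place of $\delta$. The run enters $\bigcup_{j\in S}O_j$ again during $[2n,4n]$, except with probability of the same order.

These probabilities are summable over powers of two. Choose a power of two $n$ for which the remaining sum is less than $1$. As $x_n$ has a positive density, $\mathbb P(x_n\in O_i)>0$. So, with positive probability, the run stays in $\Gamma$ from time $n$ on. ∎

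### D.2 Proof of Theorem 1.2

(a) We use the construction of Section C.3. The chain $(x_{\tau_n})$ on the bounded set $O$ satisfies Doeblin's condition, so it has a stationary law $\nu$. The measure
$$\mu=\mathbb E_\nu\sum_{0\le k<\tau_1}\delta_{x_k}$$
is invariant for (1), and its mass lies between $1$ and $\Theta$. The transition density is positive, so the normalization of $\mu$ is the unique stationary law $\pi_a$.

The vector $\nu_i=\nu(O_i)$ is stationary for the matrix $\mathbb P_\nu(\iota_1=j\mid\iota_0=i)$, which satisfies (15) and (16). For the Markov chain with this matrix, $\nu_j/\nu_i$ is the expected number of visits to $j$ between two visits to $i$. By (18), $\nu_j/\nu_i\le\Theta e^{(f_i-f_j)/a}$ for all $i,j$. Hence
$$\Theta^{-1}\le\nu_i\,e^{(f_i-\min f)/a}\le\Theta. \tag{19}$$

*Upper bound.* Fix $h$. In a cycle starting in $O_i$, let $k^*$ be the first index with $f(x_{k^*})\ge h$. By Lemma C.2 and (13), the rest of the cycle has conditional expected length at most $\Theta(1+|x_{k^*}|^2)$. Separating the steps longer than $1$ and using Gaussian tails gives
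$$\mathbb E\big[(1+|x_{k^*}|^2);\,k^*<\tau_1\big]\le C\,\mathbb P(k^*<\tau_1)+e^{-c/a^2}\,\mathbb E\tau_1 .$$
By (14), the cycle spends at most $\Theta e^{-(h-f_i)/a}$ steps in $\{f\ge h\}$ in expectation. With (19), we obtain $\pi_a(f\ge h)\le\Theta e^{-(h-\min f)/a}$. For a closed set $A$, take $h=\inf_Af$.

*Lower bound.* Let $A$ be open and $z\in A$. By Lemma 3.8, $z\in B_i$ for some $i$, and then $V(Z_i,z)=f(z)-f_i$. Arguing as for (16), and taking $T$ large enough, a cycle starting in $O_i$ visits $A$ with probability at least $\Theta^{-1}e^{-(f(z)-f_i)/a}$. By (19), $\pi_a(A)\ge\Theta^{-1}e^{-(f(z)-\min f)/a}$. Letting $\varepsilon\to0$ in both bounds proves (a).

(b) The upper bound is Proposition 3.9(a) with $\delta=D^*$ and $\varepsilon<\eta$. The lower bound is trivial if $D^*=0$. Otherwise, start in a bottom $Z_i$ of depth $D^*$, and assume $\eta<f_i-\min f$. The run must reach level $f_i+D^*$ by time $\tau$. By Proposition 3.9(b), $\mathbb P(\tau\le e^{(D^*-2\varepsilon)/a})\to0$ for every $\varepsilon>0$. ∎
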